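\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{ask}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ma}{M\langle a\rangle}

\title{Large scale geometries definable in o-minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

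\begin{abstract}
We prove that a finitely generated, or compactly generated, group is quasi-isometric to a metric space definable in an o-minimal expansion of the real field if and only if it is quasi-isometric to a completely solvable Lie group. This follows from a group existence theorem: every definable metric space of bounded geometry has a limit that is coarsely equivalent to a torsion-free definable group.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Pillay \cite{Pi}, a group definable in an o-minimal expansion of the real field is a Lie group. Conversano, Onshuus and Starchenko \cite{COS} determined the solvable Lie groups that arise in this way, and showed that the torsion-free ones are exactly the completely solvable ones. The general case was settled in \cite{COP}.

These results require the group operation to be definable, which excludes all infinite discrete groups from the start. In geometric group theory, however, a group is a metric space considered up to quasi-isometry, and the problem takes a different form.

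\begin{ask}\label{ask}
Which groups are quasi-isometric to metric spaces definable in o-minimal expansions of the real field?
\end{ask}

Only the distance function has to be definable here. It need not be continuous, the space need not have any isometries, and nothing is assumed about the quasi-isometry. Thus Question \ref{ask} asks which large scale geometries of groups have a tame model of any kind.

\medskip

We answer it completely (see Theorem \ref{thm:groups}). \emph{A compactly generated locally compact group is quasi-isometric to a definable metric space if and only if it is quasi-isometric to a connected torsion-free completely solvable Lie group.} The structure $\RR_{exp}$ always suffices. So Pillay's theorem remains true at large scale when the group operation is forgotten altogether. For example, the hyperbolic groups with a definable model are virtually cyclic or virtually uniform lattices of rank one, and the finitely generated solvable groups with a definable model are polycyclic (see Corollary \ref{cor:classes}).

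The main step concerns spaces with no symmetry at all (see Theorem \ref{thm:limit}). \emph{Every definable metric space of bounded geometry has a pointed limit that is coarsely equivalent to a torsion-free group definable in the same structure.} The theorem of \cite{COS} then shows that this group is completely solvable.

We also prove that two definably coarsely equivalent torsion-free definable groups are definably isomorphic (see Theorem \ref{thm:rigid}). Consequently the definably homogeneous spaces of bounded geometry are classified by torsion-free definable groups (see Theorem \ref{thm:homog}). Cornulier \cite{Co18} conjectured that quasi-isometric simply connected completely solvable groups are isomorphic. Theorem \ref{thm:rigid} proves this for definable quasi-isometries only; we do not settle the conjecture in general.

\medskip

Definable metric spaces and their Gromov--Hausdorff limits were studied by Bernig \cite{Be} and Walsberg \cite{Wa}. Peterzil and Steinhorn \cite{PeSte}, and later Peterzil and Starchenko \cite{PS17}, obtained torsion-free groups from curves and types at infinity. Their idea underlies ours, but they work inside a given definable group, whereas we have to construct one. Hrushovski \cite{Hr} obtains homogeneous Riemannian models of graphs under assumptions of approximate homogeneity and measure, which we do not make. Groves, Stark, Walsh and Whyte \cite{GSWW} show that a group quasi-isometric to a space with a horoball is quasi-isometric to a solvable Lie group. We pass from a limit to the group itself in the same way as they do.

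\subsection{The structure of the paper}

Section \ref{sec:prelim} collects the facts we use. In Section \ref{sec:chart} we find a limit all of whose points have the same type, and give it real coordinates. In Section \ref{sec:group} we construct the group from these coordinates. Section \ref{sec:rigid} treats definable coarse maps between groups, and Section \ref{sec:answer} answers Question \ref{ask}.

\section{Preliminaries}\label{sec:prelim}

We fix an o-minimal expansion $\cR$ of the real field, with a constant for each real number. \emph{Definable} means definable in $\cR$. We use cell decomposition, uniform finiteness, dimension and definable choice freely; see \cite{vdD}.

\subsection{Coarse spaces}

It is convenient to weaken the triangle inequality.

\begin{definition}
A \emph{coarse space} is a nonempty set $X$ with a symmetric function $\delta\colon X^2\to[0,\infty)$, vanishing on the diagonal, such that for every $r$ there is $r'$ for which $\delta(x,y),\delta(y,z)\le r$ implies $\delta(x,z)\le r'$. It is \emph{definable} if $X$ and $\delta$ are.
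\begin{enumerate}
\item A subset is \emph{$r$-dense} if it meets every closed ball of radius $r$, and \emph{coarsely dense} if it is $r$-dense for some $r$.
\item A map $u$ between coarse spaces is a \emph{coarse embedding} if for every $r$ there is $r'$ such that $\delta(x,y)\le r$ implies $\delta(ux,uy)\le r'$, and $\delta(ux,uy)\le r$ implies $\delta(x,y)\le r'$. It is a \emph{coarse equivalence} if moreover its image is coarsely dense.
\item $X$ has \emph{bounded geometry} if there is $r_0$ such that, for each $r$, the balls of radius $r$ are covered by boundedly many balls of radius $r_0$.
\end{enumerate}
\end{definition}

A compactly generated locally compact group is a coarse space with $\delta(g,h)=\rho(g^{-1}h)$, where $\rho\ge0$ is any function with $\rho(1)=0$ and $\rho(g^{-1})=\rho(g)$ that is bounded exactly on the relatively compact sets. Word length is one such function, and all choices are coarsely equivalent. This space has bounded geometry, a property invariant under coarse equivalence. A coarse equivalence between two such groups is a quasi-isometry of their word metrics; see \cite{CH}.

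\subsection{Completely solvable groups}

A connected Lie group is \emph{completely solvable} if its Lie algebra has a complete flag of ideals. We write $|g|_G$ for word length in $G$.

\begin{fact}[\cite{Pi,PS05,COS}]\label{fact:cos}
Every definable group is a Lie group, its definable subgroups are closed, and definable homomorphisms are continuous. A torsion-free definable group is definably diffeomorphic to some $\RR^k$ and is completely solvable.

Conversely, every connected torsion-free completely solvable Lie group is isomorphic to a closed group of upper triangular matrices whose exponential map is a diffeomorphism definable in $\RR_{exp}$.
\end{fact}

For a torsion-free definable group we choose $\rho$ definable, so that the group is a definable coarse space.

\begin{fact}[\cite{CP}; see also \cite{PS17}]\label{fact:type}
A torsion-free definable group $G$ has a complete type over $\RR$ that is invariant under right translation by all elements of $G$.
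\end{fact}

\begin{fact}\label{fact:lie}\leavevmode
\begin{enumerate}
\item Every connected Lie group is quasi-isometric to a connected torsion-free completely solvable one \cite[Lemma 6.7]{Co08}.
\item Let $G$ be connected, torsion-free and completely solvable, and let $E$ be the last term of its lower central series. There is $C$ such that $|x|_G\le C\log(2+|x|_E)$ for all $x\in E$ \cite{Os}, \cite[Theorem 6.5]{Co08}.
\item A simply connected nilpotent Lie group carries a symmetric function $\nu\ge0$, semialgebraic in exponential coordinates and comparable to word length up to multiplicative and additive constants, such that $\nu(xy)\le\nu(x)+\nu(y)+C$ for a constant $C>0$ \cite{Gu}.
\end{enumerate}
\end{fact}

\subsection{Standard parts and galaxies}

Let $\UU$ be a sufficiently saturated and strongly homogeneous elementary extension of $\cR$. Let $\cO$ be the ring of finite elements of $\UU$, and $\st\colon\cO\to\RR$ the standard part map. For $t\in\RR^k$ let $\mu(t)=\st^{-1}(t)$, and for $A\subseteq\UU^k$ let $\st A=\st(A\cap\cO^k)$. If $M\prec\UU$, then $\Ma$ denotes the definable closure of $M$ and $a$; it is an elementary substructure. Radii of balls are real unless we say otherwise.

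\begin{fact}[\cite{MS}, {\cite[Section 1]{vdD2}}]\label{fact:ms}
If $A\subseteq\UU^k$ is $\UU$-definable, then $A\cap\RR^k$ is definable. The set $\st A$ is definable and closed, and $\dim\st A\le\dim A$.
\end{fact}

In particular all types over $\RR$ are definable, and if a $\UU$-definable map $F$ is finite at real points, then $t\mapsto\st F(t)$ is a definable map on real points.

\begin{lemma}\label{lem:cont}
Let $F\colon\UU^k\to\UU^l$ be $\UU$-definable, with $F(\cO^k)\subseteq\cO^l$. There is a definable $Z\subseteq\RR^k$ of dimension less than $k$ such that $\st F$ is constant on $\mu(t)$ for each $t\in\RR^k\setminus Z$.
\end{lemma}

\begin{proof}
We may assume $l=1$. Let $D$ be the set of discontinuities of $F$, and let $S$ be the standard part of the graph of $F$. Then $\dim\st D<k$ and $\dim S\le k$. Let $Z$ consist of $\st D$ and the points $t$ whose fiber $S_t=\st F(\mu(t))$ is infinite. For $t\notin Z$ the function $F$ is continuous on the convex set $\mu(t)$. So $S_t$ is a finite convex set, that is, a point.
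\end{proof}

Let $X$ be a definable coarse space. The \emph{galaxy} of $a\in X(\UU)$ is
\[ \Gal(a)=\{b\in X(\UU):\delta(a,b)\in\cO\}. \]
It is a coarse space under $\st\delta$. Galaxies are the pointed limits referred to in the introduction. If $X$ has bounded geometry, there is a real constant $c$ such that
\begin{equation}\label{eq:bg}
\text{every ball is a finite union of $\UU$-definable sets of diameter at most $c$.}
\end{equation}

\begin{lemma}\label{lem:dense}
Suppose $X$ has bounded geometry, $M\prec\UU$, the set $Y\subseteq X(\UU)$ is $M$-definable, and $a\in Y$. Then the points of $Y\cap\Gal(a)$ with coordinates in $\Ma$ are $c$-dense in $Y\cap\Gal(a)$.
\end{lemma}

\begin{proof}
By \eqref{eq:bg}, the intersection of $Y$ with a ball about $a$ has a finite $c$-dense subset. Since $\Ma\prec\UU$, it has one in $\Ma$.
\end{proof}

This proof works in any elementary extension of $\cR$. It follows that the coarse equivalence class of $\Gal(a)$ depends only on the type of $a$ over $\RR$.

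\section{Some galaxy has real coordinates}\label{sec:chart}

In this section and the next, $X$ is a definable coarse space of bounded geometry.

\begin{definition}
A $\UU$-definable subset of $X(\UU)$ is \emph{thick} if its intersection with some galaxy is coarsely dense in that galaxy. We let $n$ be the least dimension of a thick set.
\end{definition}

Clearly $n\le\dim X$. The first lemma imitates the choice of a minimal subflow.

\begin{lemma}\label{lem:one-type}
There are a small model $M\prec\UU$, an $M$-definable subset $Y$ of an $M$-definable $n$-dimensional cell in $X(\UU)$, and a point $a\in Y$ with $\dim(a/M)=n$, such that
\[ \Omega=Y\cap\Gal(a) \]
is coarsely dense in $\Gal(a)$ and all points of $\Omega$ have the same type over $M$.
\end{lemma}

\begin{proof}
Let $Y_0$ be an $n$-dimensional set that is $r$-dense in some galaxy, and let $M$ be a small model over which it is defined. Call a partial type over $M$ \emph{invariant} if its set of realizations is a union of galaxies. The condition ``$Y_0$ is $r$-dense in $\Gal(x)$'' is a consistent invariant partial type. By Zorn's lemma it extends to a maximal consistent invariant partial type $\Sigma$. Fix a galaxy $\Xi$ of realizations of $\Sigma$.

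Let $Z\subseteq X(\UU)$ be $M$-definable. Adding to $\Sigma$ the formulas ``no point of $Z$ is within distance $s$ of $x$'', for $s\in\RR$, gives an invariant partial type. If it is consistent, then $Z$ misses $\Xi$ by maximality. Otherwise $Z$ is coarsely dense in $\Xi$ by compactness. Thus every $M$-definable set that meets $\Xi$ is coarsely dense in $\Xi$, and so has dimension at least $n$.

Choose an $M$-definable cell $Y'\subseteq Y_0$ meeting $\Xi$. The intersections of $Y'$ with balls have at most $m$ definably connected components, for some fixed $m$. The boundary in $Y'$ of an $M$-definable subset has dimension less than $n$, so it misses $\Xi$. Hence, for a ball centered in $\Xi$, all points of one component have the same type over $M$. It follows that $Y'\cap\Xi$ realizes at most $m$ types. Take $a\in Y'\cap\Xi$, and an $M$-definable $Y\subseteq Y'$ that contains $a$ and excludes the other types.
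\end{proof}

If $n=0$ then $\Gal(a)$ is bounded, hence coarsely equivalent to the trivial group. We assume $n\ge1$, and use a coordinate projection to regard $Y$ as a subset of $\UU^n$. From now on
\[ B(b,r)=\{y\in Y:\delta(b,y)\le r\}. \]
By saturation, every $\UU$-definable subset of $\Omega$ lies in some $B(a,r)$, and every $\UU$-definable subset of $\cO^n$ has a real bound.

Let $\cA$ be the group of automorphisms of $\UU$ over $M$ that preserve $\Omega$. It is transitive on $\Omega$. For $b\in Y$ put
\[ Y_j(b)=\{y\in Y:y_i=b_i\text{ for }i<j\},\qquad P_j(b,r)=\{y_j:y\in Y_j(b)\cap B(b,r)\}. \]
For $b\in\Omega$ put
\[ \Lambda_j(b)=Y_j(b)\cap\Omega,\qquad L_j(b)=\{y_j:y\in\Lambda_j(b)\}. \]
Thus $\Lambda_1(b)=\Omega$ and $\Lambda_{n+1}(b)=\{b\}$. For $j\le n$, the stabilizer of $\Lambda_j(b)$ in $\cA$ is transitive on $\Lambda_j(b)$. It therefore acts transitively on $L_j(b)$, preserving the order.

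\begin{lemma}\label{lem:conn}
Each $L_j(b)$ is convex. For every $r$ there is $r'$ such that, for all $b\in\Omega$, the ball $B(b,r)$ lies in one definably connected component of $B(b,r')$.
\end{lemma}

\begin{proof}
Call two points of $\Omega$ equivalent if they lie in the same component of some $B(a,r)$. By uniform finiteness there are finitely many classes, and $\cA$ permutes them. We show by downward induction on $j$ that each $\Lambda_j(b)$ lies in one class. This is trivial for $j=n+1$.

Assume it for $j+1$. Then the projections to the $j$-th coordinate of the sets $C\cap\Lambda_j(b)$, where $C$ ranges over the classes, are pairwise disjoint. Each is an increasing union of uniformly definable sets, so it has finitely many convex components. These components partition $L_j(b)$ into finitely many convex pieces. The stabilizer of $\Lambda_j(b)$ permutes the pieces transitively and preserves their order, so there is only one piece. This proves the inductive step, and also that $L_j(b)$ is convex.

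Hence $\Omega$ is a single class. Since $B(a,r)$ has finitely many components, the last assertion holds for $b=a$. It follows for all $b$ by applying $\cA$.
\end{proof}

\begin{lemma}\label{lem:ends}
The set $L_j(a)$ has no endpoints, and it contains the supremum and the infimum of every $P_j(a,r)$.
\end{lemma}

\begin{proof}
By transitivity, if $L_j(a)$ has an endpoint then every $L_j(b)$ is a single point. In that case $\dim B(a,r)<n$ for all real $r$. By saturation $\dim B(a,\tau)<n$ for some infinite $\tau$. This is impossible, because $B(a,\tau)\supseteq\Omega$ is thick.

Fix $r$, let $h(y)=\sup P_j(y,r)$, and suppose $h(a)\notin L_j(a)$. By convexity $h(a)=\sup L_j(a)$, and this supremum is not attained. The same then holds at every $b\in\Omega$. So $h$ is constant on $\Lambda_j(b)$, and $P_j(b,r)$ contains an interval with right endpoint $h(b)$.

Choose $\varepsilon>0$ smaller than all positive elements of $\Ma$. Put
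\[ Z=\{y\in Y:h(y)-y_j=\varepsilon\}, \]
or $Z=\{y\in Y:y_j=1/\varepsilon\}$ if $h(a)=+\infty$. An $M$-definable function on $Y$ has only finitely many level sets of dimension $n$, and the corresponding values lie in $M$. Hence $\dim Z<n$. But $Z$ meets $B(b,r)$ whenever $b\in\Omega$ has coordinates in $\Ma$. By Lemma \ref{lem:dense}, $Z$ is thick, a contradiction. The infimum is treated in the same way.
\end{proof}

\begin{lemma}\label{lem:line}
For each $j\le n$ there is an $M$-definable function $e_j(b,t)$ such that, for all $b\in\Omega$:
\begin{enumerate}
\item $t\mapsto e_j(b,t)$ is a bijection from $\cO$ onto $L_j(b)$;
\item for every $y\in\Lambda_j(b)$ there is $t\in\RR$ with $e_j(b,t)\in P_j(y,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find an $\Ma$-definable function with these properties for $b=a$, and then apply $\cA$. Write $\Lambda=\Lambda_j(a)$ and $L=L_j(a)$. For $y\in\Lambda$, let $J(y)$ be the convex component of $P_j(y,c)$ that contains $y_j$.

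By \eqref{eq:bg}, the set $\Lambda\cap B(a,R)$ is a finite union of definably connected sets of diameter at most $c$. If $y$ lies in one of these sets, then $J(y)$ contains the whole $j$-th projection of that set. Hence
\begin{equation}\label{eq:pierce}
\text{some finite set meets $J(y)$ for all $y\in\Lambda\cap B(a,R)$.}
\end{equation}

Let $\lambda_a(t)=\sup P_j(a,t)$, where now $t\ge0$ ranges over $\cO$. By Lemmas \ref{lem:conn} and \ref{lem:ends}, $\lambda_a$ is nondecreasing, its values form a cofinal subset of $L$, and it is not eventually constant. By the monotonicity theorem there is a real $r_1$ such that $\lambda_a$ is continuous and strictly increasing on $\cO\cap[r_1,\infty)$. It maps this set onto $L\cap[\lambda_a(r_1),\infty)$.

For real $R$, let $S_R$ be the set of real $t>r_1$ such that $J(y)\subseteq\lambda_a(\mu(t))$ for some $y\in\Lambda\cap B(a,R)$. By saturation, $t\in S_R$ if and only if for every small real $\varepsilon>0$ there is $y\in Y_j(a)\cap B(a,R)$ with
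\[ J(y)\subseteq[\lambda_a(t-\varepsilon),\lambda_a(t+\varepsilon)]. \]
So the sets $S_R$ form a definable family, by Fact \ref{fact:ms}. They are finite by \eqref{eq:pierce}, and they increase with $R$. By uniform finiteness their union is finite.

Increase $r_1$ past this union. If now $J(y)$ lies to the right of $\lambda_a(r_1)$, its preimage under $\lambda_a$ is a convex subset of $\cO$ that is not contained in any $\mu(t)$. This preimage therefore contains a real number. By applying $\cA$, the same holds for $\lambda_b$, for every $b\in\Lambda$. We take $r_1$ so large that the symmetric statements hold for $\lambda^-_a(t)=\inf P_j(a,t)$.

By transitivity on $L$ there is $b\in\Lambda$ with $\lambda_b(r_1)=\lambda_a^-(r_1)$. Since $\Ma\prec\UU$, we can take $b$ in $\Ma$. Define
\[ e(t)=\lambda_b(r_1+t)\ \text{ for }t\ge0,\qquad e(t)=\lambda_a^-(r_1-t)\ \text{ for }t\le0. \]
This is a bijection from $\cO$ onto $L$. Each $J(y)$ contains $e(0)$ or lies on one side of it. In both cases it meets $e(\RR)$.
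\end{proof}

\begin{proposition}\label{prop:chart}
There are $M$-definable families of maps $\Phi_b\colon\UU^n\to Y$ and $\Psi_b\colon Y\to\UU^n$, for $b\in Y$, with the following property. If $b\in\Omega$, then $\Phi_b$ and $\Psi_b$ restrict to mutually inverse bijections between $\cO^n$ and $\Omega$, and $\Phi_b(\RR^n)$ is coarsely dense in $\Omega$.
\end{proposition}

\begin{proof}
Among the points $y\in Y_j(b)$ with $y_j=e_j(b,t)$, definably choose one, $\sigma_j(b,t)$, whose distance from $b$ exceeds the infimum of such distances by less than $1$. If there is no such point, put $\sigma_j(b,t)=b$. For $b\in\Omega$ and $t\in\cO$ the infimum is finite, so $\sigma_j(b,t)\in\Lambda_j(b)$. Define
\[ b^0=b,\qquad b^j=\sigma_j(b^{j-1},t_j),\qquad \Phi_b(t_1,\dots,t_n)=b^n. \]
Given $y\in\Omega$, Lemma \ref{lem:line}(1) determines successively the unique $t_j\in\cO$ for which $b^j$ and $y$ agree in their first $j$ coordinates. So $\Phi_b$ is a bijection from $\cO^n$ onto $\Omega$.

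For density, put $y^0=y$. By Lemma \ref{lem:line}(2) we can choose successively real numbers $t_j$ and points $y^j\in B(y^{j-1},c)$ such that $y^j$ and $b^j$ agree in their first $j$ coordinates. Then $y^n=\Phi_b(t)$, and it is reached from $y$ in $n$ steps of size at most $c$.

Finally, let $\Psi_b(y)$ be the $\Phi_b$-preimage of $y$ of least norm, if there is exactly one such, and $0$ otherwise. For $b,y\in\Omega$ this is the preimage in $\cO^n$.
\end{proof}

\section{Some galaxy is coarsely a torsion-free definable group}\label{sec:group}

We keep the notation of Section \ref{sec:chart}, and write $\Phi=\Phi_a$ and $\Psi=\Psi_a$. The maps of bounded displacement on $\Omega$ form a group that is far too large to be definable. We will show that it becomes definable after taking standard parts in the coordinates $\Phi$ and passing to germs at a suitable type.

For $t\in\RR^n$ put
\[ K_r(t)=\st\Psi\bigl(B(\Phi(t),r)\bigr). \]
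This is a compact subset of $\RR^n$ containing $t$. By Fact \ref{fact:ms} it is definable uniformly in $t$.

\begin{lemma}\label{lem:avoid}
Let $A_1,\dots,A_k,Z\subseteq\RR^n$ be definable, with $\dim Z<n$. For every $r$ there is $t\in\RR^n$ such that $K_r(t)$ misses $Z$ and, for each $i$, is contained in $A_i$ or disjoint from it.
\end{lemma}

\begin{proof}
We may assume that $Z$ is closed and nonempty, and contains the boundaries of the $A_i$. Choose an infinitesimal $\varepsilon$ larger than all infinitesimals of $\Ma$. Put
\[ W_0=\{y\in Y:\dist(\Psi(y),Z(\UU))\le\varepsilon\},\qquad W_i=\Psi^{-1}(A_i(\UU)), \]
where $\dist$ is Euclidean distance. Let $H$ be the union of $\Phi(Z(\UU))$ and the boundaries in $Y$ of $W_0,\dots,W_k$. Then $\dim H<n$, so $H$ is not thick. Hence $\Omega$ contains arbitrarily large balls that miss $H$, and we may center them at points of the coarsely dense set $\Phi(\RR^n)$.

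Choose $t\in\RR^n$ such that $B(\Phi(t),r')$ misses $H$, with $r'$ as in Lemma \ref{lem:conn}. Then $B=B(\Phi(t),r)$ is contained in or disjoint from each $W_i$. Since $t\notin Z$, we have $\Phi(t)\notin W_0$, so $B$ misses $W_0$. The distance from $\Psi(B)$ to $Z(\UU)$ is thus at least $\varepsilon$. As it belongs to $\Ma$, it is not infinitesimal. Therefore $K_r(t)$ misses $Z$.

In particular $K_r(t)$ misses the boundary of $A_i$. So a point of $\Psi(B)$ lies in $A_i(\UU)$ if and only if its standard part lies in $A_i$, and the other assertion follows.
\end{proof}

By the lemma there is a complete $n$-type $q(t)$ over $\RR$ containing all the formulas
\begin{gather*}
K_r(t)\cap Z=\emptyset,\\
K_r(t)\subseteq A\ \text{ or }\ K_r(t)\cap A=\emptyset,
\end{gather*}
for real $r$ and definable $A,Z\subseteq\RR^n$ with $\dim Z<n$. We say that a definable condition holds for \emph{almost all} $t$ if it belongs to $q$. Since $t\in K_r(t)$, the type $q$ has dimension $n$. Moreover, if $A\in q$ then $K_r(t)\subseteq A$ for almost all $t$. Hence every definable map $g\colon\RR^n\to\RR^n$ with $g(t)\in K_r(t)$ for all $t$ sends $q$ to $q$.

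Let $\cQ$ be the set of germs at $q$ of definable maps sending $q$ to $q$. If $\xi$ realizes $q$ and $g\in\cQ$, then $\RR\langle g(\xi)\rangle=\RR\langle\xi\rangle$, because $\dim q=n$. So $\cQ$ is a group under composition, anti-isomorphic to the group of automorphisms of $\RR\langle\xi\rangle$ over $\RR$. An automorphism of finite order of a linear order is trivial. Thus \emph{$\cQ$ is torsion-free}.

Let $\cF$ be the set of restrictions to $\Omega$ of the $M$-definable maps $f\colon Y\to Y$ with $f(a)\in\Omega$. All points of $\Omega$ have the same $n$-dimensional type over $M$. Therefore $\cF$ is a group of permutations of $\Omega$, each $f\in\cF$ is determined by $f(a)$, and the number
\[ \|f\|=\st\delta(b,f(b)) \]
does not depend on $b\in\Omega$. We call a subset of $\cF$ \emph{bounded} if $\|\cdot\|$ is bounded on it. Products and inverses of bounded sets are bounded.

For $f\in\cF$ define
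\[ \bar f\colon\RR^n\to\RR^n,\qquad \bar f(t)=\st\Psi(f(\Phi(t))). \]
This map is definable, and $\bar f(t)\in K_r(t)$ whenever $r>\|f\|$. So its germ $\theta(f)$ belongs to $\cQ$.

\begin{lemma}\label{lem:hom}
The map $\theta\colon\cF\to\cQ$ is a homomorphism with bounded kernel.
\end{lemma}

\begin{proof}
Let $f,f'\in\cF$, and put $F=\Psi f\Phi$ and $F'=\Psi f'\Phi$. Apply Lemma \ref{lem:cont} to $F$ to obtain a set $Z$. For almost all $t$ we have $\bar{f'}(t)\notin Z$, and then
\[ \overline{ff'}(t)=\st F(F'(t))=\st F(\st F'(t))=\bar f(\bar{f'}(t)). \]
So $\theta$ is a homomorphism.

Suppose $\theta(f)=1$. Then $\bar f$ is the identity on a definable set of dimension $n$, hence on a bounded open box $U$. The set $\Phi(U(\UU))$ lies in a ball. By \eqref{eq:bg}, $U(\UU)$ is a finite union of $\UU$-definable sets $U_i$ such that each $\Phi(U_i)$ has diameter at most $c$. By Fact \ref{fact:ms} there is $t\in U$ outside the standard parts of the boundaries of all the $U_i$. Then $\mu(t)$ lies in a single $U_i$. Since $t$ and $F(t)$ belong to $\mu(t)$, we get $\delta(\Phi(t),f(\Phi(t)))\le c$. Thus $\|f\|\le c$.
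\end{proof}

For $t\in\RR^n$, the map $f_t\colon b\mapsto\Phi_b(t)$ belongs to $\cF$. Put $g_t=\theta(f_t)$. The next lemma shows that these elements behave like a group chunk in the sense of Weil.

\begin{lemma}\label{lem:chunk}
There is a definable $Z_0\subseteq\RR^n$ of dimension less than $n$ with the following property. If $f\in\cF$, $t\in\RR^n$ and $s=\bar f(t)\notin Z_0$, then $\theta(f)g_t=g_s$.
\end{lemma}

\begin{proof}
The map $T(x,u)=\Psi(\Phi_{\Phi(x)}(u))$ sends $\cO^{2n}$ to $\cO^n$, and $\bar f_s(x)=\st T(x,s)$ for real $x$ and $s$. Let $D\subseteq\RR^{2n}$ be the set given by Lemma \ref{lem:cont} for $T$. Let $Z_0$ be the set of $s$ for which $\{x:(x,s)\in D\}$ has dimension $n$. Then $\dim Z_0<n$.

Given $f$ and $t$, put $u(b)=\Psi_b(ff_t(b))$, so that $ff_t(b)=\Phi_b(u(b))$ for $b\in\Omega$. The function $u$ is $M$-definable, so $\st u(b)$ does not depend on $b\in\Omega$. Taking $b=a$ shows that it equals $\bar f(t)=s$. If $s\notin Z_0$, then for almost all $x$ we have $(x,s)\notin D$, and therefore
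\[ \overline{ff_t}(x)=\st T\bigl(x,u(\Phi(x))\bigr)=\st T(x,s)=\bar f_s(x). \qedhere \]
\end{proof}

\begin{lemma}\label{lem:def}
The group $G=\theta(\cF)$ equals $\{g_sg_t^{-1}:s,t\in\RR^n\}$. It can be identified with a definable group in such a way that the map $s\mapsto g_s$ is definable.
\end{lemma}

\begin{proof}
Given $f$, take $r>\|f\|$ and a point $t$ such that $K_r(t)$ misses $Z_0$. By Lemma \ref{lem:chunk}, $\theta(f)=g_sg_t^{-1}$ with $s=\bar f(t)$.

The maps $\bar f_t$ form a definable family, by Fact \ref{fact:ms}. We claim that the germs $g_t^{-1}$ are also represented by a definable family. By uniform finiteness there are definable functions $h_1(t,y),\dots,h_N(t,y)$ that list the fiber $\bar f_t^{-1}(y)$ whenever it is finite. For each $t$, the set of $y$ with infinite fiber has dimension less than $n$, so $\bar f_t(x)$ avoids it for almost all $x$. Hence there is $i$ such that $h_i(t,\bar f_t(x))=x$ for almost all $x$. Since $q$ is a definable type, the least such $i$ is a definable function of $t$. This proves the claim.

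Using again that $q$ is definable, equality of the germs $g_sg_t^{-1}$ and the graph of their composition are definable conditions on the parameters. We conclude by choosing representatives definably.
\end{proof}

We give $G$ its Lie group topology.

\begin{lemma}\label{lem:proper}
A subset $S$ of $\cF$ is bounded if and only if $\theta(S)$ is relatively compact in $G$. Moreover $\dim G\le n$.
\end{lemma}

\begin{proof}
The definable map $s\mapsto g_s$ is continuous outside a closed definable set $Z_1$ of dimension less than $n$. Suppose $\|f\|<r$ for all $f\in S$. Choose $t$ such that $K_r(t)$ misses $Z_0\cup Z_1$. By Lemma \ref{lem:chunk},
\begin{equation}\label{eq:compact}
\theta(S)\,g_t\subseteq\{g_s:s\in K_r(t)\},
\end{equation}
and the set on the right is compact.

Conversely, $G$ is the union of the countably many definable sets
\[ V_N=\{g_sg_t^{-1}:|s|,|t|\le N\}. \]
By Baire's theorem some $V_N$ has nonempty interior. So every compact subset of $G$ is covered by finitely many translates of $V_N$. The set $\{f_s:|s|\le N\}$ is bounded, because $\Phi$ maps a bounded box into a ball. The kernel of $\theta$ is also bounded. Hence the preimage under $\theta$ of a compact set is bounded.

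Finally, apply \eqref{eq:compact} to the preimage of a compact neighborhood of $1$. It shows that $\{g_s:s\in\RR^n\}$ has nonempty interior in $G$. Thus $\dim G\le n$.
\end{proof}

We can now prove the group existence theorem.

\begin{theorem}\label{thm:limit}
Let $X$ be a definable coarse space of bounded geometry. There are a point $a\in X(\UU)$ and a torsion-free definable group $G$, with $\dim G\le\dim X$, such that $G$ is coarsely equivalent to $\Gal(a)$. A coarse equivalence $\varphi\colon G\to\Gal(a)$ is given by the restriction to real points of a $\UU$-definable map.
\end{theorem}

\begin{proof}
The case $n=0$ was treated after Lemma \ref{lem:one-type}. Otherwise take $G=\theta(\cF)$. It is definable by Lemma \ref{lem:def}, and torsion-free as a subgroup of $\cQ$.

The set $\Omega_0=\{f(a):f\in\cF\}$ consists of the points of $\Omega$ with coordinates in $\Ma$. It is coarsely dense in $\Gal(a)$ by Lemma \ref{lem:dense}. For $f,f'\in\cF$ we have
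\[ \st\delta(f'(a),f(a))=\|f(f')^{-1}\|. \]
So, by Lemma \ref{lem:proper}, the surjection $f(a)\mapsto\theta(f)^{-1}$ is a coarse equivalence from $\Omega_0$ to $G$.

It sends $\Phi(s)$ to $g_s^{-1}$ for $s\in\RR^n$. Hence the elements $g_s^{-1}$ are coarsely dense in $G$. Choose a definable map $w\colon G\to\RR^n$ such that the distance from $g$ to $g_{w(g)}^{-1}$ is bounded, and put $\varphi=\Phi\circ w$.
\end{proof}

\section{Definable coarse geometry determines the group}\label{sec:rigid}

In this section we evaluate the cocycle of a coarse map at an invariant type. This takes the place of averaging over an invariant measure, as in Shalom's approach to quasi-isometries of amenable groups \cite{Sh}.

\begin{theorem}\label{thm:rigid}
Let $G$ and $H$ be torsion-free definable groups. If there is a definable coarse embedding $u\colon G\to H$, then $G$ is definably isomorphic to a subgroup of $H$. If $u$ is a coarse equivalence, then $G$ is definably isomorphic to $H$.
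\end{theorem}

\begin{proof}
Let $\xi\in G(\UU)$ realize the type of Fact \ref{fact:type}. For $g\in G$, the element $u(\xi)^{-1}u(\xi g)$ is at finite distance from $1$. Let $\eta(g)\in H$ be its standard part. The map $\eta$ is definable, by Fact \ref{fact:ms}. We have
\[ u(\xi)^{-1}u(\xi gg')=u(\xi)^{-1}u(\xi g)\cdot u(\xi g)^{-1}u(\xi gg'). \]
Since $\xi g$ has the same type as $\xi$, taking standard parts gives $\eta(gg')=\eta(g)\eta(g')$. As $u$ is a coarse embedding, the kernel of $\eta$ is bounded. It is then a compact torsion-free Lie group, hence trivial.

Suppose $u$ is a coarse equivalence, and let $h\in H$. There is $\xi'\in G(\UU)$ such that $u(\xi')$ is within a fixed distance of $u(\xi)h$. Then $\xi^{-1}\xi'$ is at finite distance from $1$; let $g$ be its standard part. The distance from $\xi g$ to $\xi'$ is bounded independently of $h$, and so is the distance from $\eta(g)$ to $h$. Therefore $H/\eta(G)$ is a closed manifold. It is contractible, because $G$ and $H$ are. So it is a point.
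\end{proof}

\section{Homogeneous spaces and locally compact groups}\label{sec:answer}

A coarse space $X$ is \emph{homogeneous} if there are $x_0\in X$ and coarse equivalences $h_x\colon X\to X$, for $x\in X$, all with the same constants, such that $\delta(h_x(x_0),x)$ is bounded. It is \emph{definably homogeneous} if the family $(h_x)$ can be chosen definable. Homogeneity is invariant under coarse equivalence. Groups and connected vertex-transitive graphs are homogeneous, and torsion-free definable groups are definably homogeneous.

\begin{theorem}\label{thm:homog}
Let $X$ be a definable coarse space of bounded geometry.
\begin{enumerate}
\item $X$ is homogeneous if and only if it is coarsely equivalent to a torsion-free definable group.
\item $X$ is definably homogeneous if and only if it is definably coarsely equivalent to a torsion-free definable group. In this case the group is unique up to definable isomorphism.
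\end{enumerate}
\end{theorem}

\begin{proof}
The ``if'' directions are clear. Let $a$, $G$ and $\varphi$ be as in Theorem \ref{thm:limit}, and let $(h_x)$ witness homogeneity.

(1) Realize the type of $a$ over $\RR$ by a point $a'$ in an elementary extension of the structure $(\cR,h)$. This structure need not be o-minimal. In the extension, $h_{a'}$ restricts to a coarse equivalence from $\Gal(x_0)$ to $\Gal(a')$, because the constants of the $h_x$ are uniform. By Lemma \ref{lem:dense} and the remark following it, $X$ is coarsely dense in $\Gal(x_0)$, and $\Gal(a')$ is coarsely equivalent to $\Gal(a)$. So $X$ is coarsely equivalent to $G$.

(2) If $h$ is definable, we can take $a'=a$. Then $h_a\colon X\to\Gal(a)$ is a coarse equivalence. For large $r$, the set
\[ \{(g,x)\in G\times X:\delta(\varphi(g),h_a(x))\le r\} \]
projects onto $G$, and it is definable by Fact \ref{fact:ms}. Any definable section is a coarse equivalence from $G$ to $X$. Definable coarse equivalences have definable coarse inverses, so uniqueness follows from Theorem \ref{thm:rigid}.
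\end{proof}

For the converse part of Question \ref{ask} we need a definable model of the word metric.

\begin{lemma}\label{lem:metric}
A connected torsion-free completely solvable Lie group $G$ is quasi-isometric to a metric space definable in $\RR_{exp}$.
\end{lemma}

\begin{proof}
Realize $G$ as a matrix group as in Fact \ref{fact:cos}. Let $E$ be the last term of its lower central series, and $\pi\colon G\to G/E$ the projection. Take $\nu$ and $C$ for the nilpotent group $G/E$ as in Fact \ref{fact:lie}(3). Using the operator norm, put $\ell(1)=0$ and
\[ \ell(g)=C+\nu(\pi(g))+\log\max(\|g\|,\|g^{-1}\|)\qquad(g\ne1). \]
The map $\pi$ is linear in exponential coordinates, so $\ell$ is definable in $\RR_{exp}$. It is symmetric and subadditive. Hence $\ell(g^{-1}h)$ is a metric, and $\ell(g)=O(|g|_G)$.

Conversely, write $g=hx$ with $x\in E$ and $|h|_G=O(1+\ell(g))$, by lifting a shortest word for $\pi(g)$. Then
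\[ \log\|x\|\le\ell(h)+\ell(g)=O(1+\ell(g)). \]
The group $E$ lies in $[G,G]$, so it consists of unipotent matrices. Thus $\|\log x\|$, and with it $|x|_E$, is bounded by a fixed polynomial in $\|x\|$. By Fact \ref{fact:lie}(2), $|x|_G=O(1+\ell(g))$. So $|g|_G=O(1+\ell(g))$.
\end{proof}

\begin{theorem}\label{thm:groups}
Let $\Gamma$ be a compactly generated locally compact group, for instance a finitely generated group. The following conditions are equivalent.
\begin{enumerate}
\item $\Gamma$ is quasi-isometric to a metric space definable in $\RR_{exp}$.
\item $\Gamma$ is coarsely equivalent to a coarse space definable in some o-minimal expansion of the real field.
\item $\Gamma$ is quasi-isometric to a connected torsion-free completely solvable Lie group.
\item $\Gamma$ is quasi-isometric to a connected Lie group.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) implies (2), since $\RR_{exp}$ is o-minimal \cite{Wi}. A space as in (2) is homogeneous and has bounded geometry. By Theorem \ref{thm:homog}(1) it is coarsely equivalent to a torsion-free definable group, which is completely solvable by Fact \ref{fact:cos}. A coarse equivalence between this group and $\Gamma$ is a quasi-isometry, so (3) holds. Lemma \ref{lem:metric} gives $(3)\Rightarrow(1)$, and Fact \ref{fact:lie}(1) gives the equivalence of (3) and (4).
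\end{proof}

Known rigidity theorems turn this into an algebraic answer in two classes of groups.

\begin{corollary}\label{cor:classes}
Let $\Gamma$ be a finitely generated group.
\begin{enumerate}
\item If $\Gamma$ is solvable, it satisfies the conditions of Theorem \ref{thm:groups} if and only if it is polycyclic.
\item If $\Gamma$ is hyperbolic, it satisfies them if and only if it is virtually cyclic or, up to finite index and finite kernel, a uniform lattice in a simple Lie group of real rank one.
\end{enumerate}
\end{corollary}

\begin{proof}
The listed groups are, up to finite index and finite kernel, uniform lattices in connected Lie groups. Conversely, let $\Gamma$ be quasi-isometric to a connected torsion-free completely solvable group $G$.

(1) As $G$ is a uniformly contractible manifold diffeomorphic to some $\RR^k$, the group $\Gamma$ is of type $F_\infty$ \cite{DK}, and $H^*(\Gamma;\mathbb Z\Gamma)\cong H^*_c(\RR^k;\mathbb Z)$ \cite{Ro}. A solvable group of type $F_\infty$ virtually has finite cohomological dimension \cite{Kr}. So a subgroup of finite index is a Poincar\'e duality group, and solvable Poincar\'e duality groups are polycyclic \cite{Bi}.

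(2) Assume $\Gamma$ is not virtually cyclic. Then $G$ is a non-elementary hyperbolic completely solvable group, hence a Heintze group \cite{CT}. If $G$ is not of Carnot type, all its self-quasi-isometries fix a common boundary point \cite{Ca}, which is impossible for $\Gamma$. So $G$ is of Carnot type. A finitely generated group quasi-isometric to such a group is, up to finite index and finite kernel, a uniform lattice of rank one. This follows from \cite{DFX} and \cite{CCMT}, as explained in \cite[Section 4]{GSWW}.
\end{proof}

\begin{remark}
It matters that the distance function is definable as a whole. If $\Gamma\le\mathrm{GL}_k(\RR)$ has a finite generating set $S$, the graph on $\mathrm{GL}_k(\RR)$ joining $g$ to $gs$ for $s\in S$ is semialgebraic, and each of its components is a Cayley graph of $\Gamma$. We do not know whether a group quasi-isometric to a \emph{connected} definable graph must satisfy the conditions of Theorem \ref{thm:groups}.
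\end{remark}

\end{document}
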